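\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\iO}{\int_\Omega}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\begin{document}

\title{Strict separation, well-posedness and optimal control\\ for a sixth-order Cahn--Hilliard equation\\ with singular potential and variable mobility}
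\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the sixth-order Cahn--Hilliard equation generated by a Willmore-type energy, in two and three space dimensions, with a nondegenerate variable mobility and a mass source. For the logarithmic potential, we prove that every initial datum of finite energy gives rise to a unique weak solution, and that this solution keeps a positive distance from the pure phases from any positive time on. In three dimensions, this answers a question of Schimperna and Wu, which was open already for constant mobility and zero source. Besides the necessary condition on the mass, the source is only required to belong to $L^4(0,T;H^1(\Omega)^*)$, and an example shows that the exponent $4$ cannot be lowered. Well-posedness also holds for all regular semiconvex potentials with superlinear derivative, without any upper bound on their growth. As an application, we obtain optimal controls and first-order necessary conditions for a distributed control problem with box constraints.

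\medskip\noindent{\bf Key words:} sixth-order Cahn--Hilliard equation, logarithmic potential, strict separation, variable mobility, well-posedness, optimal control.

\medskip\noindent{\bf AMS (MOS) Subject Classification:} 35K55, 35K35, 35B65, 49J20, 49K20.
\end{abstract}

\section{Introduction}

Phase-field models become sensitive to the curvature of interfaces when the square of the first variation of the Ginzburg--Landau functional is added to the free energy. The associated evolution is of sixth order. Given a bounded, connected and smooth domain $\Omega\subset\R^d$, $d\in\{2,3\}$, and $T>0$, we put $Q:=\Omega\times(0,T)$ and consider
\begin{alignat}{2}
&\dt\ph-\dv(m(\ph)\nabla\mu)+\sigma\ph=u &\qquad&\text{in }Q,\label{I1}\\
&\mu=-\Delta w+(f'(\ph)+\nu)w&&\text{in }Q,\label{I2}\\
&w=-\Delta\ph+f(\ph)&&\text{in }Q,\label{I3}\\
&\dn\ph=\dn\mu=\dn w=0&&\text{on }\partial\Omega\times(0,T),\label{I4}\\
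&\ph(0)=\ph_0&&\text{in }\Omega.\label{I5}
\end{alignat}
The unknown $\ph$ is an order parameter, $m$ is the mobility, $u-\sigma\ph$ is a mass source, and $f=F'$ is the derivative of a double-well potential. The chemical potential $\mu$ is the first variation of
\begin{equation}\label{defE}
\E(\ph):=\frac12\iO|{-\Delta\ph}+f(\ph)|^2+\nu\iO\Big(\frac12|\nabla\ph|^2+F(\ph)\Big).
\end{equation}
The cases $\nu=0$, $\nu>0$ and $\nu<0$ correspond to the phase-field Willmore functional, the Willmore regularization of the Ginzburg--Landau energy, and the functionalized Cahn--Hilliard energy. The usual choices of $F$ are $\frac14(r^2-1)^2$ and
\begin{equation}\label{Flog}
F_{\log}(r):=\frac\Theta2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)-\frac\lambda2r^2,\qquad |r|<1,
\end{equation}
with $\Theta>0$ and $\lambda\in\R$. The second one confines $\ph$ between the pure phases $\pm1$.

Colli, Gilardi, Signori and Sprekels \cite{CGSS} formulated \eqref{I1}--\eqref{I5}, proved its well-posedness, and studied its optimal control. They took $m\equiv1$, $u\in L^\infty(Q)$, and $F$ defined on all of $\R$, with $F^{(4)}\ge0$ and several growth conditions. For a coupling with the Brinkman equation and regular potentials, the same authors obtained existence with variable mobility and uniqueness with constant mobility \cite{CGSS2}; related control problems are treated in \cite{Bag,CGSS3}. The logarithmic potential was analyzed by Schimperna and Wu \cite{SW} for $m\equiv1$ and zero source. They proved well-posedness and, for $d\le2$, the \emph{strict separation property}, that is, $|\ph|\le1-\delta$ from any positive time on. They left the case $d=3$ as an open problem \cite[Rem.~2.7]{SW}. It is recorded as open in \cite{CJW} as well, and we are not aware of a later solution. For the nonlocal Cahn--Hilliard equation, separation in three dimensions was proved by Poiatti \cite{P}.

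We solve this problem for the full system \eqref{I1}--\eqref{I5}. Our main result, Theorem~\ref{Main}, gives uniqueness and strict separation for $d\le3$, with variable mobility and with $u\in L^4(0,T;H^1(\Omega)^*)$. It contains the well-posedness theorem of \cite{CGSS}. No time derivative of $u$ is needed, in contrast with the separation result of \cite{CGRS} for the two-dimensional fourth-order equation with a control in the mass term. For $d=3$ the exponent $4$ is optimal (Theorem~\ref{Sharp}).

The proof starts from a simple observation. Since $f'$ is bounded from below, \eqref{I2} and \eqref{I3} both obey a maximum principle, so $\ph(t)$ is separated from $\pm1$ whenever $\mu(t)\in L^2(\Omega)$. This holds for almost every $t$. To reach every $t$ under our assumptions on $m$ and $u$, we prove a Morrey-type decay of the dissipation on the intervals $(t-h,t)$. It yields times $s_n$, converging geometrically to $t$, at which the distance of $\ph$ from $\pm1$ is at least $\exp(-Cn^{3/4})$. The H\"older continuity of $\ph$ then gives separation at time $t$.

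Several ingredients are borrowed. The convexity of $\iO(1-\ph^2)^{-1}|\nabla\ph|^2$ underlies the uniqueness proof in \cite{SW}. The mobility-dependent dual norm comes from Barrett and Blowey \cite{BB}, and its use for weak solutions from Conti, Galimberti, Gatti and Giorgini \cite{CGGG}. Freezing coefficients and iterating a decay inequality is Campanato's classical method (see \cite{G}).

Separation allows us to treat, also for $F_{\log}$, the control problem of \cite{CGSS}:
\[
\text{\bf(P)}\qquad\text{minimize}\quad
\mathcal J(u,\ph):=\frac{\alpha_1}2\int_Q|\ph-\phi_Q|^2+\frac{\alpha_2}2\iO|\ph(T)-\phi_\Omega|^2+\frac{\alpha_3}2\int_Q|u|^2
\]
over $\Uad:=\{u\in L^\infty(Q):u_{\min}\le u\le u_{\max}\}$, subject to \eqref{I1}--\eqref{I5}.

Section~\ref{S2} contains the assumptions and the statements. The state system is studied in Section~\ref{S3}, and problem {\bf(P)} in Section~\ref{S4}.

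\section{Notation, assumptions and results}\label{S2}

We set $H:=L^2(\Omega)$, $V:=H^1(\Omega)$,
\[
W:=\{v\in H^2(\Omega):\dn v=0\},\qquad Z:=\{v\in H^5(\Omega):v,\Delta v\in W\},
\]
and $X(t_1,t_2):=H^1(t_1,t_2;V^*)\cap L^2(t_1,t_2;Z)$, $X:=X(0,T)$. Since $W$ is the interpolation space halfway between $Z$ and $V^*$, we have $X\hookrightarrow C^0([0,T];W)$. The norms of $H$, $L^q(\Omega)$ and $V^*$ are $\|\cdot\|$, $\|\cdot\|_q$ and $\|\cdot\|_*$. The mean value of $v\in V^*$ is $\ol v:=|\Omega|^{-1}\langle v,1\rangle$.

Our structural assumptions are taken from the following list.
\begin{itemize}
\item[(A1)] $\sigma\ge0$, $\nu\in\R$, and $m\in C^2(\R)$ satisfies $0<m_*\le m\le m^*$.
\item[(A2)] $I=\R$ or $I=(-1,1)$, $F\in C^4(I)$, $f:=F'$, and $\beta(r):=f(r)+\lambda r$ is nondecreasing for some $\lambda\in\R$. Moreover, $f(r)/r\to+\infty$ at both ends of $I$.
\item[(A3)] If $I=(-1,1)$, there is $r_0\in(0,1)$ such that $\beta'>0$ and $1/\beta'$ is concave on $(-1,-r_0)$ and on $(r_0,1)$.
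\item[(A4)] If $I=(-1,1)$, there is $c_0>0$ such that $|f(r)|\ge c_0|\ln(1-|r|)|$ for $|r|$ close to $1$.
\end{itemize}
Conditions (A3) and (A4) are void for $I=\R$, so the potentials of \cite{CGSS} satisfy (A2)--(A4). So does $F_{\log}$, for which $1/\beta'(r)=(1-r^2)/\Theta$. A continuous function is called \emph{separated} if its range lies in a compact subset of $I$.

For the data we assume that, for some $M>0$ and some compact interval $J_0\subset I$,
\begin{gather}
\ph_0\in W,\quad\ph_0\in I\ \text{a.e.},\quad\|\ph_0\|_W+\|f(\ph_0)\|+\|u\|_{L^4(0,T;V^*)}\le M,\label{data}\\
y_u(t):=e^{-\sigma t}\,\ol{\ph_0}+\int_0^te^{-\sigma(t-s)}\,\ol u(s)\,ds\in J_0\quad\text{for all }t\in[0,T].\label{mass}
\end{gather}
A \emph{weak solution} is a triplet $(\ph,\mu,w)$ with $\ph\in I$ a.e.\ in $Q$, $\ph(0)=\ph_0$,
\begin{equation}\label{reg}
\begin{gathered}
\ph\in H^1(0,T;V^*)\cap L^\infty(0,T;W),\qquad\mu\in L^2(0,T;V),\\
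w\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad f'(\ph)w\in L^1(Q),
\end{gathered}
\end{equation}
such that, a.e.\ in $(0,T)$,
\begin{alignat}{2}
&\langle\dt\ph,v\rangle+\iO m(\ph)\nabla\mu\cdot\nabla v+\sigma\iO\ph v=\langle u,v\rangle&\quad&\text{for all }v\in V,\label{W1}\\
&\iO\nabla w\cdot\nabla v+\iO(f'(\ph)+\nu)wv=\iO\mu v&&\text{for all }v\in V\cap L^\infty(\Omega),\label{W2}\\
&w=-\Delta\ph+f(\ph)&&\text{a.e.\ in }\Omega.\label{W3}
\end{alignat}
This definition makes sense for any $u\in L^2(0,T;V^*)$. A weak solution has $\ol\ph=y_u$ and, by Fatou's lemma, $f(\ph(t))\in H$ for every $t$. Hence \eqref{mass} is necessary for solvability. It is automatic if $I=\R$, and it holds for $I=(-1,1)$ whenever $|\ol u|\le\sigma$.

\begin{theorem}\label{Exist}
Assume {\rm(A1)}, {\rm(A2)}, \eqref{data} and \eqref{mass}. Then there is a weak solution with
\begin{equation}\label{stab}
\|\ph\|_{H^1(0,T;V^*)\cap L^\infty(0,T;W)}+\|\mu\|_{L^2(0,T;V)}+\|w\|_{L^\infty(0,T;H)}\le K_1,
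\end{equation}
where $K_1$ depends only on $\Omega$, $T$, the structure of the system, $M$ and $J_0$. For every weak solution, the set
$\cO:=\{t\in[0,T]:\ph(t)\text{ is separated}\}$ is relatively open and has full measure.
\end{theorem}

\begin{theorem}\label{Main}
Assume {\rm(A1)--(A3)}, \eqref{data} and \eqref{mass}.
\begin{itemize}
\item[\rm(i)] The weak solution is unique. If two initial data with the same mean value satisfy \eqref{data}--\eqref{mass} with the same $u$, then
\begin{equation}\label{cd}
\|\ph_1-\ph_2\|_{C^0([0,T];V^*)\cap L^2(0,T;W)}\le K_2\|\ph_{0,1}-\ph_{0,2}\|_* .
\end{equation}
\item[\rm(ii)] Suppose that {\rm(A4)} holds, or that $u\in L^p(0,T;V^*)$ for some $p>4$. Then, for every $\tau\in(0,T)$, there is a compact interval $J_\tau\subset I$ such that
\begin{equation}\label{sep}
\ph(x,t)\in J_\tau\quad\text{for all }(x,t)\in\ol\Omega\times[\tau,T],
\end{equation}
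and $\ph\in X(\tau,T)$. If $\ph_0$ is separated, one can take $\tau=0$.
\end{itemize}
The constant $K_2$ depends on the same quantities as $K_1$. The interval $J_\tau$ and a bound for $\|\ph\|_{X(\tau,T)}$ depend in addition only on $\tau$, on the range of $\ph_0$ if $\tau=0$, and on $p$ and $\|u\|_{L^p(0,T;V^*)}$ if {\rm(A4)} is not assumed.
\end{theorem}

\begin{corollary}\label{Cor}
Let $d=3$, $F=F_{\log}$ with $\Theta=1$, $m\equiv1$, $\sigma=0$ and $u=0$. For every weak solution in the sense of \cite[Def.~2.1]{SW} and every $\tau>0$, there is $\delta>0$ such that $\|\ph(t)\|_\infty\le1-\delta$ for all $t\ge\tau$.
\end{corollary}

The next result shows that the alternative in Theorem~\ref{Main}(ii) cannot be dropped.

\begin{theorem}\label{Sharp}
Let $d=3$ and assume {\rm(A1)}. In each of the following cases, there are a smooth separated $\ph_0$, a source $u$ satisfying \eqref{mass}, and a weak solution with $\max_{\ol\Omega}\ph(T)=1$:
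\begin{itemize}
\item[\rm(a)] $F=F_{\log}$, and $u\in L^p(0,T;V^*)$ for every $p<4$;
\item[\rm(b)] $F$ is a suitable potential on $(-1,1)$ satisfying {\rm(A2)} and {\rm(A3)}, and $u\in L^4(0,T;V^*)$.
\end{itemize}
\end{theorem}

\begin{remark}
Two questions remain open. Mobilities that vanish at $\pm1$ are not covered. Also, we do not know whether (A3) can be removed from Theorem~\ref{Main}. It fails if $f$ behaves like a negative power of $1-|r|$, and for such potentials we prove only Theorem~\ref{Exist}.
\end{remark}

For the control problem, we fix $\ph_0$ and let $\cU$ be the set of all $u\in L^4(0,T;V^*)$ with $y_u([0,T])\subset I$. This set is open and convex. The next theorem uses one more derivative of $F$ than \cite{CGSS}.

\begin{theorem}\label{Control}
Assume {\rm(A1)--(A4)} and $F\in C^5(I)$, and let $\ph_0\in W$ be separated. Then $\cS:u\mapsto\ph$ is of class $C^1$ from $\cU$ into $X$. For $u_1,u_2$ satisfying \eqref{data}--\eqref{mass},
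\begin{equation}\label{lip}
\|\cS(u_1)-\cS(u_2)\|_X\le K_3\|u_1-u_2\|_{L^2(0,T;V^*)},
\end{equation}
where $K_3$ depends on $\ph_0$ and on the same quantities as $K_1$.

Let moreover $\alpha_i\ge0$, $\phi_Q\in L^2(Q)$, $\phi_\Omega\in H$, and $u_{\min},u_{\max}\in L^\infty(Q)\cap\cU$ with $u_{\min}\le u_{\max}$. Then {\bf(P)} has a solution, and every optimal control $u^*$ satisfies
\begin{equation}\label{VI}
\int_Q(\alpha_3u^*+p^*)(u-u^*)\ge0\quad\text{for all }u\in\Uad,
\end{equation}
where $p^*\in L^2(0,T;V)$ is the unique solution of the adjoint problem \eqref{adj}.
\end{theorem}

We now collect some tools. The letter $c$ denotes constants whose dependence is specified in each context. We use the embeddings of $W$ in $W^{1,6}(\Omega)$ and $C^{0,1/2}(\ol\Omega)$. Interpolation and Agmon's inequality give, for $v\in W$,
\begin{equation}\label{interp}
\|v\|\le c\|v\|_*^{2/3}\|v\|_W^{1/3},\qquad\|v\|_V\le c\|v\|_*^{1/3}\|v\|_W^{2/3},\qquad\|v\|_\infty\le c\|v\|_*^{1/6}\|v\|_W^{5/6}.
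\end{equation}
Thus a bound in $H^1(0,T;V^*)\cap L^\infty(0,T;W)$ implies
\begin{equation}\label{holder}
\|\ph(t)-\ph(s)\|_\infty\le c|t-s|^{1/12},
\end{equation}
and bounded subsets of this space are relatively compact in $C^0(\ol Q)$.

If $a$ is measurable with $m_*\le a\le m^*$, and $\zeta\in V^*$ has zero mean, we let $\N_a\zeta\in V$ be the solution with zero mean of
\[
\iO a\nabla\N_a\zeta\cdot\nabla v=\langle\zeta,v\rangle\quad\text{for all }v\in V.
\]
The quantities $\langle\zeta,\N_a\zeta\rangle$, $\|\N_a\zeta\|_V^2$ and $\|\zeta\|_*^2$ are equivalent, uniformly in $a$.

Finally, the Neumann heat semigroup $(P_s)$ preserves positivity and, since $d\le3$, satisfies $\|P_sv\|_\infty\le c\,s^{-3/(2q)}\|v\|_q$ for $0<s\le1$ and $q\ge1$ (see \cite{D}).

\section{The state system}\label{S3}

Assumptions (A1) and (A2) are in force throughout this section.

\subsection{Preliminary estimates}

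\begin{lemma}\label{Sub}
Let $z\in V$ be nonnegative, $g\in L^q(\Omega)$ with $q\in\{2,6\}$, and suppose that $\iO\nabla z\cdot\nabla v\le\iO gv$ for all nonnegative $v\in W$. Then, for $r\in\{1,2\}$ and $0<s\le1$,
\[
\|z\|_\infty\le c\big(s^{-3/(2r)}\|z\|_r+s^{1-3/(2q)}\|g\|_q\big).
\]
\end{lemma}

\begin{proof}
For nonnegative $v\in W$ we have $\frac d{ds}\iO zP_sv\ge-\iO gP_sv$. Hence $z\le P_sz+\int_0^sP_\tau g\,d\tau$, and the bound on $P_s$ applies.
\end{proof}

We call $(\ph,\mu,w)\in W\times V\times V$ an \emph{elliptic triplet} if $\ph\in I$ a.e., $f'(\ph)w\in L^1(\Omega)$, and \eqref{W2}--\eqref{W3} hold. A weak solution is an elliptic triplet at almost every time. With $\kappa:=\lambda-\nu$, equation \eqref{W2} is the weak form of
\begin{equation}\label{weq}
-\Delta w+\beta'(\ph)w=\mu+\kappa w,\qquad\text{where }\beta'\ge0.
\end{equation}

\begin{lemma}\label{Max}
There is $c$, depending only on $\Omega$ and $\kappa$, such that every elliptic triplet satisfies
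\begin{align}
\|w\|_\infty&\le c(\|w\|+\|\mu\|),\label{M1}\\
\|w\|_\infty&\le k+c\,s^{-3/4}\|(|w|-k)^+\|+c\,s^{3/4}(\|w\|+\|\mu\|_V)\label{M2}
\end{align}
for all $k\ge0$ and $0<s\le1$. Moreover, let $K>0$, and let $r_\pm\in I$ be such that $f(r)>K$ for $r>r_+$ and $f(r)<-K$ for $r<r_-$. Then
\begin{equation}\label{M3}
w\le K\ \Longrightarrow\ \ph\le r_+,\qquad w\ge-K\ \Longrightarrow\ \ph\ge r_-.
\end{equation}
In particular, $\ph$ is separated, $w\in W$, and $\iO\mu v=D\E(\ph)v$ for all $v\in W$.
\end{lemma}

\begin{proof}
We use Kato's argument. Let $z:=(\pm w-k)^+$ and $0\le v\in W$. Test \eqref{weq} by $\pm v\min\{1,z/\eps\}$, drop two nonnegative terms, and let $\eps\to0$. This gives
\begin{equation}\label{kato}
\iO\nabla z\cdot\nabla v\le\pm\int_{\{z>0\}}(\mu+\kappa w)v.
\end{equation}
Lemma~\ref{Sub} with $k=0$, $r=q=2$, $s=1$ yields \eqref{M1}. Hence $\|\mu+\kappa w\|_6\le c(\|w\|+\|\mu\|_V)$, and the same lemma with $r=2$, $q=6$ yields \eqref{M2}. Testing \eqref{W3} by $(\ph-r_+)^+$, we find $\iO(f(\ph)-w)(\ph-r_+)^+\le0$. This proves the first implication in \eqref{M3}, and the second one is symmetric. As $f'(\ph)$ is now bounded, the last assertions follow from elliptic regularity and \eqref{defE}.
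\end{proof}

\begin{lemma}\label{Coer}
If $\ph\in W$ is separated and $w=-\Delta\ph+f(\ph)$, then
\[
\|\ph\|_W^2+\|f(\ph)\|^2+|\E(\ph)|\le c(1+\|w\|^2)\qquad\text{and}\qquad\|w\|^2\le4\,\E(\ph)+c,
\]
where $c$ depends only on $\Omega$ and the structure.
\end{lemma}

\begin{proof}
For every $K\ge2$ we have $rf(r)\ge Kr^2-c_K$. Testing \eqref{W3} by $\ph$ thus gives $\|\ph\|_V^2\le K^{-1}\|w\|^2+c_K$. Next,
\[
\|\Delta\ph\|^2+\|f(\ph)\|^2=\|w\|^2-2\iO f'(\ph)|\nabla\ph|^2\le\|w\|^2+2|\lambda|\,\|\nabla\ph\|^2.
\]
Since $\beta$ is monotone, $|F(r)|\le|rf(r)|+c(1+r^2)$. The last integral in \eqref{defE} is therefore at most $cK^{-1/2}\|w\|^2+c_K$ in absolute value. It suffices to fix $K$ large.
\end{proof}

The source produces the term $\ol u\,\ol\mu$ in the energy balance. The next lemma controls it, without any condition on $f''$ or $f'''$.

\begin{lemma}\label{Mean}
Every elliptic triplet with $\ol\ph\in J_0$ satisfies
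\begin{gather}
|\ol\mu|\le c\big(1+\|w\|^2+\|\nabla\mu\|^{3/2}\big),\label{mean1}\\
|\ol\mu|\le c_R(1+\|\nabla\mu\|)\quad\text{if }\|w\|\le R,\label{mean2}
\end{gather}
where the constants depend only on $\Omega$, the structure and $J_0$, and $c_R$ also on $R$.
\end{lemma}

\begin{proof}
If $\chi\in C^2(I)$, then $\chi(\ph)\in W$, and \eqref{W2} gives
\begin{equation}\label{chi}
\iO\mu\,\chi(\ph)=\iO w\big({-\chi'(\ph)\Delta\ph}-\chi''(\ph)|\nabla\ph|^2+(f'(\ph)+\nu)\chi(\ph)\big).
\end{equation}
To prove \eqref{mean2}, take $0\le\chi\in C_c^\infty(I)$ equal to $1$ near $J_0$. By Lemma~\ref{Coer}, $\|\ph\|_W\le c_R$, so the right-hand side of \eqref{chi} is bounded. Moreover, $\ph$ takes the value $\ol\ph$ somewhere and is bounded in $C^{0,1/2}(\ol\Omega)$. Hence $\iO\chi(\ph)\ge1/c_R$, and Poincar\'e's inequality gives \eqref{mean2}.

For \eqref{mean1}, the two signs of $\ol\mu$ are symmetric, and we may assume that
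\[
\ol\mu\ge1+\|w\|^2+\|\nabla\mu\|^{3/2}.
\]
Put $g:=(\ol\mu/2-\mu)^+$. Where $g>0$, both $g$ and $\ol\mu/2$ are at most $|\mu-\ol\mu|$. Therefore
\[
\|g\|^2\le16\,\ol\mu^{\,-4}\|\mu-\ol\mu\|_6^6\le c.
\]
Testing \eqref{weq} by $w^-:=\max\{-w,0\}$ gives $\iO\mu w^-\le|\kappa|\,\|w\|^2$. As $\mu\ge\ol\mu/2-g$, we obtain
\[
\tfrac12\,\ol\mu\,\|w^-\|_1\le\|g\|\,\|w\|+|\kappa|\,\|w\|^2\le c\,\ol\mu,
\]
that is, $\|w^-\|_1\le c$. By \eqref{kato}, Lemma~\ref{Sub} applies to $w^-$ with the right-hand side $g+|\kappa|w^-$. Thus $\|w^-\|_\infty\le c(1+\|w^-\|)\le c(1+\|w^-\|_\infty^{1/2})$, whence $w\ge-c$. By \eqref{M3}, $\ph\ge r_-$ for a fixed $r_-\in I$.

Now fix $r_1\in I$ with $r_1>\max J_0$, and take $\chi(r):=((r_1-r)^+)^3$. The functions $\chi$, $\chi'$, $\chi''$ and $f'\chi$ are bounded on $I\cap[r_-,\infty)$. Also $-w\chi''(\ph)\le c$, because $\chi''\ge0$. So the right-hand side of \eqref{chi} is at most $c(1+\|w\|^2)$. By Jensen's inequality, the left-hand side is at least $|\Omega|\chi(\max J_0)\,\ol\mu-c\|\nabla\mu\|$. This proves \eqref{mean1}.
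\end{proof}

\begin{remark}\label{Unif}
The constants in Lemmas~\ref{Coer} and~\ref{Mean} involve $F$ only through $\lambda$, the restriction of $F$ to a certain compact interval $J\subset I$, and the inequality $f(r)/r\ge K$ outside $J$ for one sufficiently large $K$.
\end{remark}

Formally eliminating $w$, we get $\mu=\Delta^2\ph+\cR(\ph)$, where
\begin{equation}\label{defR}
\cR(\ph):=-(2f'(\ph)+\nu)\Delta\ph-f''(\ph)|\nabla\ph|^2+(f'(\ph)+\nu)f(\ph).
\end{equation}
To estimate $\cR$, we use the product inequalities
\begin{equation}\label{prod}
\|v_1v_2\|_V\le c\|v_1\|_{W^{1,6}(\Omega)}\|v_2\|_V,\qquad\|\nabla v_1\cdot\nabla v_2\|_V\le c\|v_1\|_W\|v_2\|_{H^3(\Omega)},
\end{equation}
and the fact that composition with a function of class $C^{k+1}(I)$ is a $C^k$ map on the separated elements of $W^{1,6}(\Omega)$, for $k=0,1$. It follows that $\cR$ is continuous from the separated elements of $X$ into $L^2(0,T;V)$, and of class $C^1$ if $F\in C^5(I)$.

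\begin{lemma}\label{Energy}
Let a weak solution be separated on $\ol\Omega\times[t_1,t_2]$. Then $\ph\in X(t_1,t_2)$, with a bound depending only on the range of $\ph$ there and on the norms in \eqref{stab}. Moreover, $\E(\ph)$ is absolutely continuous on $[t_1,t_2]$, and
\begin{equation}\label{en}
\frac d{dt}\E(\ph)+\iO m(\ph)|\nabla\mu|^2=\langle u-\sigma\ph,\mu\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Elliptic regularity in \eqref{W2} gives $w\in L^2(t_1,t_2;W)$. Since $f(\ph)\in L^\infty(t_1,t_2;W)$, we get $\Delta\ph\in L^2(t_1,t_2;W)$, and $\mu=\Delta^2\ph+\cR(\ph)$ a.e. By \eqref{prod}, $\|\cR(\ph)\|_V\le c(1+\|\ph\|_{H^3(\Omega)})$. Hence $\Delta^2\ph\in L^2(t_1,t_2;V)$ and $\ph\in X(t_1,t_2)$. The identity $\frac d{dt}\E(\ph)=\langle\dt\ph,\Delta^2\ph+\cR(\ph)\rangle$ holds for separated functions in $C^1([t_1,t_2];Z)$, and it extends in integrated form by density. Taking $v=\mu$ in \eqref{W1} gives \eqref{en}.
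\end{proof}

\subsection{Existence}

Here we prove Theorem~\ref{Exist}. Its last assertion follows from Lemma~\ref{Max} and \eqref{holder}.

\step{Approximation}
Let $r_n$ increase to $\sup I$, and put $k_n:=\min_\pm f(\pm r_n)/(\pm r_n)-1$, so that $k_n\to\infty$. Define $F_n\in C^4(\R)$, with $f_n:=F_n'$, as follows. On $[-r_n,r_n]$ we set $F_n:=F$. Outside this interval, $f_n'$ passes from $f'$ to the constant $k_n+|\lambda|$ by a smooth convex combination on two short intervals. If these are short enough and $n$ is large, then $f_n'\ge-\lambda$ on $\R$, and $f_n(r)/r\ge k_n$ for $|r|\ge r_n$. By Remark~\ref{Unif}, the above lemmas apply to $F_n$ and its energy $\E_n$, with constants independent of $n$ for large $n$.

We also put
\begin{equation}\label{appdata}
\ph_{0,n}:=\ol{\ph_0}+(1-\eps_n)(\ph_0-\ol{\ph_0}),
\end{equation}
where $\eps_n\downarrow0$ so slowly that $|\ph_{0,n}|\le r_n$ for large $n$. The monotonicity of $\beta$ gives $|f(\ph_{0,n})|\le|f(\ph_0)|+c$. Hence $\E_n(\ph_{0,n})\le c$.

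For fixed $n$ we use the Galerkin method. Let $V_k$ be spanned by the first $k$ Neumann eigenfunctions. We look for $V_k$-valued $\ph^k$, $\mu^k$ that satisfy \eqref{W1} and $\iO\mu^kv=D\E_n(\ph^k)v$ for all $v\in V_k$, with $\ph^k(0)$ the orthogonal projection of $\ph_{0,n}$. This system of ordinary differential equations is locally solvable, and its solution satisfies \eqref{en} with $\E_n$. Put $w^k:=-\Delta\ph^k+f_n(\ph^k)$. Since $f_n'$ is bounded, the choice $v=1$ gives $|\ol{\mu^k}|\le c_n\|w^k\|$. By Lemma~\ref{Coer} and Gronwall's lemma, the solution is global and bounded in $L^\infty(0,T;W)\times L^2(0,T;V)$. The projection onto $V_k$ is uniformly bounded in $V$, so $\dt\ph^k$ is bounded in $L^2(0,T;V^*)$.

A subsequence converges weakly, and $\ph^k$ also uniformly, to a triplet $(\ph_n,\mu_n,w_n)$. It satisfies \eqref{W1}, \eqref{W3} with $f_n$, and
\[
\iO w_n\big({-\Delta v}+(f_n'(\ph_n)+\nu)v\big)=\iO\mu_nv\quad\text{for all }v\in W.
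\]
Thus $w_n\in L^2(0,T;W)$, and we have a weak solution for the potential $F_n$.

\step{Uniform estimates}
We have $\ol{\ph_n}=y_u\in J_0$. By \eqref{mean1}, Lemma~\ref{Coer} and Young's inequality,
\begin{align*}
\langle u-\sigma\ph_n,\mu_n\rangle&\le c(\|u\|_*+\|\ph_n\|)\|\nabla\mu_n\|+c(1+\|u\|_*)|\ol{\mu_n}|\\
&\le\frac{m_*}2\|\nabla\mu_n\|^2+c(1+\|u\|_*^4)(1+\|w_n\|^2).
\end{align*}
From \eqref{en}, Lemma~\ref{Coer} and Gronwall's lemma, we obtain bounds for $\ph_n$ in $L^\infty(0,T;W)$, for $w_n$ in $L^\infty(0,T;H)$, and for $\nabla\mu_n$ in $L^2(Q)$. Then \eqref{mean2} and \eqref{W1} give \eqref{stab}, uniformly in $n$. Testing \eqref{weq} by $w_n$ bounds $w_n$ in $L^2(0,T;V)$, and \eqref{M1} bounds $\|w_n\|_\infty$ in $L^2(0,T)$.

\step{Conclusion of the existence proof}
Along a subsequence, $(\ph_n,\mu_n,w_n)$ converges weakly or weakly star in these spaces to some $(\ph,\mu,w)$, and $\ph_n\to\ph$ uniformly. The limit satisfies \eqref{W1}, \eqref{stab} and the initial condition. By Fatou's lemma, $\liminf_n\|w_n(t)\|_\infty<\infty$ for a.e.\ $t$. For each $K$, the numbers $r_\pm\in I$ in \eqref{M3} can be chosen independently of large $n$. Hence $\ph(t)$ is separated for a.e.\ $t$, and these times form a relatively open set. On its compact subintervals, $f_n(\ph_n)\to f(\ph)$ and $f_n'(\ph_n)\to f'(\ph)$ uniformly. So \eqref{W2} and \eqref{W3} hold for a.e.\ $t$. Finally, testing \eqref{weq} by Lipschitz approximations of $\operatorname{sign}w$ gives $\|\beta'(\ph)w\|_1\le\|\mu+\kappa w\|_1$, whence $f'(\ph)w\in L^1(Q)$. \qed

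\subsection{Uniqueness and continuous dependence}

In this subsection and the next we assume (A3). The constants in the following lemma do not depend on the distance of $\ph_1$, $\ph_2$ from the ends of $I$.

\begin{lemma}\label{Conv}
Let $\ph_1,\ph_2\in W$ be separated, with $\|\ph_i\|_W\le R$. Put $\psi:=\ph_2-\ph_1$ and $w_i:=-\Delta\ph_i+f(\ph_i)$. Then, with $c$ depending only on $\Omega$, the structure and $R$,
\begin{gather}
\E(\ph_2)-\E(\ph_1)\ge D\E(\ph_1)\psi-c\|\psi\|_*^2,\label{C1}\\
\big(D\E(\ph_2)-D\E(\ph_1)\big)\psi\ge c^{-1}\big(\|\psi\|_W^2+\|w_2-w_1\|^2\big)-c\|\psi\|_*^2.\label{C2}
\end{gather}
\end{lemma}

\begin{proof}
For separated $\ph\in W$, an integration by parts gives
\[
\E(\ph)=\frac12\|\Delta\ph\|^2+\iO\Big(\beta'(\ph)-\lambda+\frac\nu2\Big)|\nabla\ph|^2+\iO\Big(\frac12f(\ph)^2+\nu F(\ph)\Big).
\]
Hence, with all nonlinearities evaluated at $\ph$,
\begin{align*}
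D^2\E(\ph)[\psi,\psi]={}&\|\Delta\psi\|^2+(\nu-2\lambda)\|\nabla\psi\|^2+\iO\big(f'^2+ff''+\nu f'\big)\psi^2\\
&+\iO\big(2\beta'|\nabla\psi|^2+4\beta''\psi\,\nabla\ph\cdot\nabla\psi+\beta'''\psi^2|\nabla\ph|^2\big).
\end{align*}
Let $I=(-1,1)$. The concavity of $1/\beta'$ means that $2\beta''^2\le\beta'\beta'''$, so the last integrand is nonnegative where $|\ph|>r_0$. Since $\beta$ is unbounded, the positive concave function $1/\beta'$ decreases to $0$ as $|r|$ approaches $1$. Hence $ff''\ge0$ near $\pm1$. On compact subsets of $I$ all coefficients are bounded. If $I=\R$, only a compact set of values occurs, because $\|\ph\|_\infty\le cR$.

In both cases, for $\|\ph\|_W\le R$, we have $\iO\psi^2|\nabla\ph|^2\le c\|\psi\|_V^2$. Using \eqref{interp}, we conclude that
\[
D^2\E(\ph)[\psi,\psi]\ge\|\Delta\psi\|^2+\tfrac12\|f'(\ph)\psi\|^2-c\|\psi\|_V^2\ge c^{-1}\|\psi\|_W^2+\tfrac12\|f'(\ph)\psi\|^2-c\|\psi\|_*^2.
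\]
Now integrate along the segment $\ph_1+s\psi$, $0\le s\le1$, and use
\[
\|f(\ph_2)-f(\ph_1)\|^2\le\int_0^1\|f'(\ph_1+s\psi)\psi\|^2\,ds.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}{\rm(i)}]
Take two weak solutions with the same source and the same initial mean value. For the moment, $c$ may depend on their norms in \eqref{stab}. The difference $\psi:=\ph_1-\ph_2$ has zero mean. We set
\[
a:=m(\ph_1),\qquad z:=\N_a\psi,\qquad Y:=\langle\psi,z\rangle.
\]
Since $a$ is bounded in $W^{1,6}(\Omega)$, elliptic regularity gives $\|z\|_W\le c\|\psi\|$ and $\|\nabla z\|_\infty\le c\|z\|_{W^{2,4}(\Omega)}\le c\|\psi\|_V$. By \eqref{interp},
\begin{equation}\label{U1}
\big\|m'(\ph_1)|\nabla z|^2\big\|_V\le c\big(\|\nabla z\|_\infty\|z\|_W+\|\nabla\ph_1\|_6\|\nabla z\|_6^2\big)\le c\|\psi\|_V\|\psi\|\le c\|\psi\|_*\|\psi\|_W.
\end{equation}
We claim that $Y$ is absolutely continuous, with
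\begin{equation}\label{U2}
Y'=2\langle\dt\psi,z\rangle-\big\langle\dt\ph_1,m'(\ph_1)|\nabla z|^2\big\rangle.
\end{equation}
If $\ph_1,\psi\in C^1([0,T];W)$, this follows by differentiating the equation for $z$. In general, we extend $\ph_1$ and $\psi$ by reflection and mollify in time. The mollified functions are bounded in $L^\infty(0,T;W)$ and converge in $C^0(\ol Q)\cap H^1(0,T;V^*)$. The associated functions $z$ then converge in $C^0([0,T];V)$. The products $m'(\ph_1)|\nabla z|^2$ converge in $L^1(Q)$ and, by \eqref{U1}, weakly in $L^2(0,T;V)$. So the integrated form of \eqref{U2} passes to the limit.

Testing the difference of the equations \eqref{W1} by $z$ gives
\[
\langle\dt\psi,z\rangle+\iO(\mu_1-\mu_2)\psi+\sigma Y=-\iO\big(m(\ph_1)-m(\ph_2)\big)\nabla\mu_2\cdot\nabla z\le c\|\psi\|_W\|\nabla\mu_2\|\,\|\psi\|_*.
\]
By Lemma~\ref{Max}, inequality \eqref{C2} applies at almost every time. With \eqref{U1}, \eqref{U2} and Young's inequality, we arrive at
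\[
Y'+c^{-1}\|\psi\|_W^2\le c\big(1+\|\dt\ph_1\|_*^2+\|\nabla\mu_2\|^2\big)Y.
\]
Gronwall's lemma gives \eqref{cd}, and hence $\ph_1=\ph_2$ for equal data. Then \eqref{W3} and \eqref{W2} determine $w$ and $\mu$. By uniqueness, both solutions satisfy \eqref{stab}, so the constant has the stated dependence.
\end{proof}

\subsection{Strict separation}

We prove Theorem~\ref{Main}(ii). If $I=\R$, then \eqref{sep} follows from \eqref{stab}, so let $I=(-1,1)$. Here $c$ depends only on the same quantities as $K_1$.

Fix an interval $[t_0,t]\subset\cO$. We put $G:=1+\|u\|_*$ and, for $0<h\le t-t_0$,
\[
\Gamma(h):=\int_{t-h}^tG^2,\qquad\Psi(h):=\int_{t-h}^t\big(\|\nabla\mu\|^2+G^2\big).
\]
By \eqref{mean2} and \eqref{W1}, we have
\begin{equation}\label{basic}
\|\mu\|_V+\|\dt\ph\|_*\le c(\|\nabla\mu\|+G)\quad\text{and}\quad|\dt\ol\ph|\le cG\quad\text{a.e.\ in }(0,T).
\end{equation}

\begin{lemma}\label{Decay}
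There is $c_1$, depending only on the same quantities as $K_1$, such that, for every $\theta=2^{-N}$ with integer $N\ge2$ and every $0<\ell\le\min\{\theta^{24},t-t_0\}$,
\begin{equation}\label{decay}
\Psi(\theta\ell)\le c_1\theta\,\Xi,\qquad\text{where }\ \Xi:=\Psi(\ell)+\theta^{-4}\Gamma(\ell).
\end{equation}
\end{lemma}

\begin{proof}
No constant in this proof depends on $\theta$.

\step{First estimate: time increments}
We freeze the mobility by setting $a:=m(\ph(t))$. Then
\[
\dt\ph-\dv(a\nabla\mu)=g:=u-\sigma\ph+\dv\big((m(\ph)-a)\nabla\mu\big)\quad\text{in }V^*.
\]
By \eqref{holder} and $\ell^{1/12}\le\theta^2$, we have $\|g\|_*\le c(G+\theta^2\|\nabla\mu\|)$ in $(t-\ell,t)$.

Let $\theta\ell\le h\le\ell/2$, and write $\delta_hv(s):=v(s)-v(s-h)$. On $[t-\ell/2,t]$ we put
\[
\psi:=\delta_h\ph,\qquad Y:=\langle\psi-\ol\psi,\N_a(\psi-\ol\psi)\rangle.
\]
We test the equation for $\psi$ by $\N_a(\psi-\ol\psi)$ and use \eqref{C2}:
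\begin{align*}
\tfrac12Y'&=\langle\delta_hg,\N_a(\psi-\ol\psi)\rangle-\iO\delta_h\mu\,(\psi-\ol\psi)\\
&\le c\big(\|\delta_hg\|_*\|\psi\|_*+\|\psi\|_*^2+\|\delta_h\mu\|_V|\ol\psi|\big).
\end{align*}
By \eqref{basic}, $\|\psi\|_*^2\le c\ell\Psi(\ell)$ and $|\ol\psi|^2\le c\ell\Gamma(\ell)$. Integrating from $s\in[t-\ell/2,t]$ to $t$, we obtain
\[
Y(t)\le Y(s)+c\ell\Big(\Psi(\ell)^{1/2}\Gamma(\ell)^{1/2}+(\theta^2+\ell)\Psi(\ell)\Big)\le Y(s)+c\ell\theta^2\,\Xi.
\]
We average over $s$, noting that
\[
\int_{t-\ell/2}^tY\le ch^2\int_{t-\ell}^t\|\dt\ph\|_*^2\le ch^2\Psi(\ell).
\]
Since $|\ol\psi(t)|^2\le c\ell\theta^4\Xi$ and $\ell\theta^2\le h^2/\ell$, it follows that
\begin{equation}\label{incr}
\|\ph(t)-\ph(t-h)\|_*^2\le c\,\frac{h^2}\ell\,\Xi\qquad\text{for }\theta\ell\le h\le\ell/2.
\end{equation}

\step{Second estimate: dissipation}
Let $\theta\ell\le h\le\ell/4$. For a.e.\ $\eta\in(h,2h)$, we integrate \eqref{en} over $(t-\eta,t)$, and use \eqref{basic} and Young's inequality on the right-hand side. By \eqref{C1} and \eqref{incr},
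\begin{align*}
\Psi(h)\le\Psi(\eta)&\le c\big(\E(\ph(t-\eta))-\E(\ph(t))\big)^++c\,\Gamma(\ell)\\
&\le c\|\mu(t-\eta)\|_V\,h\Big(\frac\Xi\ell\Big)^{1/2}+c\,\frac{h^2}\ell\,\Xi+c\,\Gamma(\ell).
\end{align*}
The average of $\|\mu(t-\eta)\|_V$ over $\eta\in(h,2h)$ is at most $c(\Psi(2h)/h)^{1/2}$. Moreover, $\Gamma(\ell)\le\theta^4\Xi\le h\Xi/\ell$. Therefore
\[
\Psi(h)\le\frac14\Psi(2h)+c\,\frac h\ell\,\Xi.
\]
So the numbers $x_i:=2^i\Psi(2^{-i}\ell)$ satisfy $x_1\le2\Xi$ and $x_i\le\frac12x_{i-1}+c\Xi$ for $2\le i\le N$. Hence $x_N\le c_1\Xi$, which is \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}{\rm(ii)}]
We fix $\theta=2^{-N}$ with $c_1\theta^{1/2}\le1/2$, and choose $0<h_0\le\min\{\theta^{24},t-t_0\}$. The symbol $C$ denotes constants that may also depend on $h_0$, but not otherwise on $t_0$ or $t$.

\step{Decay of the dissipation}
Put
\[
h_j:=\theta^jh_0,\qquad A_j:=h_j^{-1/2}\Psi(h_j),\qquad B_j:=h_j^{-1/2}\Gamma(h_j).
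\]
Lemma~\ref{Decay} gives
\begin{equation}\label{rec}
A_{j+1}\le\tfrac12A_j+cB_j.
\end{equation}
We have $B_0^2\le\int_0^TG^4$. By the monotonicity of $\Gamma$ and Hardy's inequality,
\[
\sum_{j\ge1}B_j^2\le c\int_0^{h_0}\Big(\frac{\Gamma(h)}h\Big)^2dh\le c\int_0^TG^4\le c.
\]
Since $A_0\le C$, we deduce from \eqref{rec} that
\begin{equation}\label{l2}
\sum_{j\ge0}A_j^2\le C.
\end{equation}

\step{Bounds for $w$ at selected times}
By \eqref{basic}, we can choose $s_j\in(t-h_j,t)$ such that $(\ph_j,\mu_j,w_j):=(\ph,\mu,w)(s_j)$ is an elliptic triplet with $\|w_j\|\le K_1$ and
\[
\|\mu_j\|_V\le c\,\big(\Psi(h_j)/h_j\big)^{1/2}=cA_j^{1/2}h_j^{-1/4}.
\]
The same bound, with a larger $c$, holds for $\mu_{j+1}$, because $A_{j+1}\le\theta^{-1/2}A_j$. Also, by \eqref{basic},
\[
\|\ph_{j+1}-\ph_j\|_*\le c\big(h_j\Psi(h_j)\big)^{1/2}=cA_j^{1/2}h_j^{3/4}.
\]
Hence \eqref{C2} yields $\|w_{j+1}-w_j\|\le cA_j^{1/2}h_j^{1/4}$.

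We apply \eqref{M2} to $w_{j+1}$, with $k=\|w_j\|_\infty$ and $s=h_j^{1/3}$. Then $(|w_{j+1}|-k)^+\le|w_{j+1}-w_j|$. Moreover, $h_j^{1/4}\le A_j^{1/2}$, since $G\ge1$. We obtain
\begin{equation}\label{key}
\|w_{j+1}\|_\infty\le\|w_j\|_\infty+cA_j^{1/2}.
\end{equation}
By \eqref{M1}, $\|w_0\|_\infty\le C$. Summing \eqref{key} and using H\"older's inequality and \eqref{l2}, we find
\begin{equation}\label{n34}
\|w_n\|_\infty\le C(1+n^{3/4})\quad\text{for every }n\ge0.
\end{equation}

\step{Separation at time $t$}
Suppose that (A4) holds. Then \eqref{M3} and \eqref{n34} give $1-\|\ph_n\|_\infty\ge\exp(-C(1+n^{3/4}))$. By \eqref{holder},
\[
1-\|\ph(t)\|_\infty\ge\exp\big({-C}(1+n^{3/4})\big)-c\,\theta^{n/12}\quad\text{for every }n\ge0.
\]
The right-hand side is positive for large $n$.

Suppose instead that $u\in L^p(0,T;V^*)$ with $p>4$, and let the constants depend also on $p$ and this norm. Then $B_j\le ch_j^{1/2-2/p}$, so $A_j$ decays geometrically by \eqref{rec}. Hence \eqref{key} gives $\|w_n\|_\infty\le C$ for all $n$. By \eqref{M3}, the functions $\ph_n$ are uniformly separated, and so is their uniform limit $\ph(t)$.

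In both cases we have found $\delta(h_0)>0$ such that
\begin{equation}\label{apriori}
[t-h_0,t]\subset\cO\quad\Longrightarrow\quad\|\ph(t)\|_\infty\le1-\delta(h_0).
\end{equation}

\step{Conclusion}
Let $t_0\in\cO$ with $t_0<T$, and let $t^*:=\sup\{t:[t_0,t]\subset\cO\}$. Then $t^*>t_0$. Apply \eqref{apriori} with $h_0=\min\{\theta^{24},(t^*-t_0)/2\}$ and let $t\uparrow t^*$. This shows that $t^*\in\cO$, and so $t^*=T$, because $\cO$ is relatively open. As $t_0$ can be taken arbitrarily small, $(0,T]\subset\cO$.

Now \eqref{apriori} with $h_0=\min\{\theta^{24},\tau/2\}$ gives \eqref{sep}. If $\ph_0$ is separated, \eqref{holder} covers an initial time interval. The regularity follows from Lemma~\ref{Energy}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
By \cite[Thm.~2.3]{SW}, each $\ph_0\in W$ with $f(\ph_0)\in H$ gives rise to exactly one weak solution in the sense of \cite{SW}. Moreover, for data with the same mean value, these solutions depend Lipschitz continuously on $\ph_0$, from $V^*$ into $C^0([0,T];V^*)$.

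If $\ph_0$ is separated, our solution belongs to $X\subset L^4(0,T;H^3(\Omega))$, is separated on $\ol Q$, and satisfies $\mu=\Delta^2\ph+\cR(\ph)$ a.e. It therefore meets all the requirements of \cite[Def.~2.1]{SW}, and the two solutions coincide. For general $\ph_0$, they coincide by approximation with the data \eqref{appdata} and by \eqref{cd}.

Finally, $\E(\ph)$ is nonincreasing on $(0,\infty)$ by \eqref{en}. By Lemma~\ref{Coer}, $\|\ph(t)\|_W+\|f(\ph(t))\|$ is bounded for $t\ge\tau/2$. It remains to apply Theorem~\ref{Main}(ii) on the intervals $[t,t+\tau]$ with $t\ge\tau/2$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
In case (b), we take $\lambda=0$ and an odd increasing $f\in C^\infty(-1,1)$ with $f(r)=\ln|\ln(1-r)|$ near $1$. There $1/f'(r)=(1-r)|\ln(1-r)|$ is concave, so (A2) and (A3) hold.

We may assume that the closure of the ball $B_{\rho_0}$ centered at $0$ lies in $\Omega$, with $\rho_0\le1/4$. Choose $v_0\in C^\infty(\ol\Omega)$ such that $v_0=|x|^2$ in $B_{\rho_0}$, $0<v_0\le1$ for $x\ne0$, and $v_0=1$ near $\partial\Omega$. Choose $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Put
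\[
\rho(t):=\rho_0(1-t/T)^{1/6},\qquad L:=|\ln\rho|,\qquad
(\eps,\gamma):=\begin{cases}(1,1)&\text{in case (a)},\\(L^{-1/3},-3/4)&\text{in case (b)},\end{cases}
\]
and
\[
\ph(x,t):=1-v_0(x)-\eps\rho^2\chi(x/\rho).
\]
We define $w$, $\mu$ and $u$ by \eqref{I3}, \eqref{I2} and \eqref{I1}. For $t<T$, the function $\ph$ is smooth and separated, and it is constant near $\partial\Omega$. Since $0\le\ph\le1-v_0$, condition \eqref{mass} holds. Also, $\ph(0,t)\to1$ as $t\uparrow T$.

Outside $B_{\rho_0}$, $\ph$ is separated and independent of $t$. In $B_{\rho_0}$, with $\xi:=(|x|^2+\eps\rho^2)^{1/2}$, we have
\begin{gather*}
\xi^2/5\le1-\ph\le\xi^2,\qquad|D^k\ph|\le c\,\xi^{2-k}\quad(1\le k\le4),\\
|\nabla\Delta^2\ph|\le c\,\eps\rho^{-3}\mathbf 1_{B_\rho},\qquad|\dt\ph|\le c\,\eps\rho^{-4}\mathbf 1_{B_\rho}.
\end{gather*}
For $k=1,2,3$, the quantity $|f^{(k)}(\ph)|$ is at most $c\,\xi^{-2k}$ in case (a), and at most $c\,\xi^{-2k}/|\ln\xi|$ in case (b). Further, $|f(\ph)|$ is at most $c|\ln\xi|$ in case (a), and at most $c|\ln\xi|^{1/4}$ in case (b). Hence, by \eqref{defR},
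\begin{gather*}
|w|\le c|\ln\xi|,\qquad|\nabla w|\le c\,\xi^{-1},\qquad|f'(\ph)w|+|\mu|\le c\,\xi^{-2}|\ln\xi|,\\
|\nabla\cR(\ph)|\le c\,\xi^{-3}|\ln\xi|^\gamma.
\end{gather*}
Thus $\|\ph\|_W$, $\|w\|_V$, $\|f'(\ph)w\|_1$ and $\ol\mu$ are bounded in time. Since $L^{6/5}(\Omega)\hookrightarrow V^*$ and $|\ln(\eps\rho^2)|$ is comparable to $L$, we also get
\[
\|\dt\ph\|_*+\|\mu\|_V+\|u\|_*\le c\,\rho^{-3/2}\big(\eps+\eps^{-3/4}L^\gamma\big).
\]
In case (a), the right-hand side is at most $c(T-t)^{-1/4}L$, which lies in $L^p(0,T)$ for all $p<4$. In case (b), it is at most $c(T-t)^{-1/4}L^{-1/3}$, which lies in $L^4(0,T)$. In particular, \eqref{reg} holds in both cases.
\end{proof}

\section{The control problem}\label{S4}

This section proves Theorem~\ref{Control}, whose assumptions are in force.

\subsection{Existence of an optimal control}

For $u\in\Uad$ we have $y_{u_{\min}}\le y_u\le y_{u_{\max}}$. So \eqref{data} and \eqref{mass} hold with the same $M$ and $J_0$ for all admissible controls. By Theorem~\ref{Main}, the states are bounded in $X$ and take values in one compact subset of $I$.

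Take a minimizing sequence $\{u_n\}$. Along a subsequence, $u_n\to u^*\in\Uad$ weakly star in $L^\infty(Q)$, the states $\ph_n$ converge weakly in $X$ and uniformly on $\ol Q$, and $\mu_n$, $w_n$ converge weakly in $L^2(0,T;V)$. Then $m(\ph_n)$, $f(\ph_n)$ and $f'(\ph_n)$ converge uniformly. Hence the limit is the weak solution associated with $u^*$. By lower semicontinuity of $\mathcal J$, the control $u^*$ is optimal.

\subsection{The control-to-state operator}

On the open set of separated elements of $X$, we define
\[
\mathcal P(\ph):=\Big(\dt\ph-\dv\big(m(\ph)\nabla(\Delta^2\ph+\cR(\ph))\big)+\sigma\ph,\ \ph(0)\Big)\in L^2(0,T;V^*)\times W,
\]
where the divergence is understood as in \eqref{W1}. By the observations following \eqref{prod}, $\mathcal P$ is of class $C^1$. Its derivative is $D\mathcal P(\ph)\psi=(\cL\psi,\psi(0))$, where $\mu:=\Delta^2\ph+\cR(\ph)$ and
\[
\cL\psi:=\dt\psi-\dv\Big(m(\ph)\nabla\big(\Delta^2\psi+D\cR(\ph)\psi\big)+m'(\ph)\psi\nabla\mu\Big)+\sigma\psi.
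\]

\begin{lemma}\label{Iso}
The operator $D\mathcal P(\ph)$ is an isomorphism. The norm of its inverse is bounded in terms of $\|\ph\|_X$ and the range of $\ph$.
\end{lemma}

\begin{proof}
From \eqref{prod} we get
\[
\|D\cR(\ph)\psi\|_V\le c\big(\|\psi\|_{H^3(\Omega)}+\|\ph\|_{H^3(\Omega)}\|\psi\|_W\big).
\]
We test $\cL\psi$ by $\Delta^2\psi+\psi$. Since $\Delta^2\psi$ has zero mean, $\|\psi\|_Z\le c(\|\nabla\Delta^2\psi\|+\|\psi\|)$. Also $\|\psi\|_{H^3(\Omega)}\le\eps\|\psi\|_Z+c_\eps\|\psi\|_W$ and $\|\psi\|_\infty\le c\|\psi\|_W$. Young's inequality yields
\[
\frac d{dt}\big(\|\Delta\psi\|^2+\|\psi\|^2\big)+c^{-1}\|\psi\|_Z^2\le c\big(1+\|\ph\|_{H^3(\Omega)}^2+\|\nabla\mu\|^2\big)\|\psi\|_W^2+c\|\cL\psi\|_*^2.
\]
Gronwall's lemma and a comparison for $\dt\psi$ give
\[
\|\psi\|_X\le c\big(\|\cL\psi\|_{L^2(0,T;V^*)}+\|\psi(0)\|_W\big).
\]
The same estimate holds uniformly for the operators $s\cL+(1-s)(\dt-\Delta^3)$, $0\le s\le1$. For $s=0$, the initial value problem is solved by an eigenfunction expansion. The method of continuity gives surjectivity for $s=1$.
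\end{proof}

By Theorem~\ref{Main}, for $u\in\cU$ the state $\cS(u)$ is the only separated $\ph\in X$ with $\mathcal P(\ph)=(u,\ph_0)$. The inverse function theorem therefore shows that $\cS$ is of class $C^1$. Its derivative $\psi=D\cS(u)h$ is the solution of $\cL\psi=h$, $\psi(0)=0$. The sources satisfying \eqref{data}--\eqref{mass} form a convex set, on which the bound of Lemma~\ref{Iso} is uniform. Integrating $D\cS$ along a segment gives \eqref{lip}.

\subsection{Necessary conditions for optimality}

Let $u^*$ be optimal, with state $(\ph^*,\mu^*,w^*)$, and let $\cL$ be the linearization at $\ph^*$. The adjoint problem is to find $p^*\in L^2(0,T;V)$ such that
\begin{equation}\label{adj}
\int_0^T\langle\cL\psi,p^*\rangle=\alpha_1\int_Q(\ph^*-\phi_Q)\psi+\alpha_2\iO(\ph^*(T)-\phi_\Omega)\psi(T)
\end{equation}
for all $\psi\in X$ with $\psi(0)=0$. By Lemma~\ref{Iso}, the right-hand side is a continuous linear functional of $\cL\psi$, which ranges over all of $L^2(0,T;V^*)$. So \eqref{adj} has exactly one solution. It is the formulation by transposition of the backward system
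\begin{gather*}
-\dt p^*-\Delta r+f'(\ph^*)r+f''(\ph^*)w^*q+m'(\ph^*)\nabla\mu^*\cdot\nabla p^*+\sigma p^*=\alpha_1(\ph^*-\phi_Q),\\
q=-\dv(m(\ph^*)\nabla p^*),\qquad r=-\Delta q+(f'(\ph^*)+\nu)q,
\end{gather*}
with homogeneous Neumann conditions and $p^*(T)=\alpha_2(\ph^*(T)-\phi_\Omega)$.

Let $u\in\Uad$ and $\psi:=D\cS(u^*)(u-u^*)$, so that $\cL\psi=u-u^*$. Since $\Uad$ is convex, the derivative of $v\mapsto\mathcal J(v,\cS(v))$ at $u^*$ in the direction $u-u^*$ is nonnegative. By the chain rule and \eqref{adj}, this derivative equals $\int_Q(\alpha_3u^*+p^*)(u-u^*)$. This proves \eqref{VI} and completes the proof of Theorem~\ref{Control}. \qed

\end{document}
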